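\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\title{An Interacting Loop Variable Action with the Tree S-Matrix of the Old Covariant Formalism for the Open Bosonic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop variable and old covariant descriptions of the open bosonic string have been matched at the first two massive levels. Equality of their tree S-matrices has been argued on the assumption that the match persists. We construct an interacting loop variable theory for which this equality can be proved, for any number of external states of any mass. The action is built from gauge invariant field strengths, so the free gauge transformation $k(s)\to\lambda(s)k(s)$ is exact. The vertices are entire functions of the momenta, the sums over intermediate levels converge absolutely, and the action can be made cubic without adding fields. The result fails for $D\neq26$ and with non-Abelian Chan--Paton factors. It also requires a change in the original constraints, which exclude a scalar that appears in the Veneziano amplitude at level four.
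\end{abstract}

\section{Introduction}

A space-time formulation of string theory should rest on a gauge symmetry that can be stated without reference to the world sheet. In open string field theory \cite{Witten} the gauge transformation contains the star product and is non-linear even on a single D-brane. The loop variable (LV) formalism \cite{LV} proposes a much simpler symmetry: a generalized momentum $k(s)$ is multiplied by a function $\lambda(s)$. The question is whether a theory with this symmetry can have the S-matrix of the string.

Sathiapalan \cite{OC} compared the LV formalism with the old covariant (OC) formalism and matched the free fields, constraints and gauge transformations at levels 2 and 3 in $D=26$. Assuming a similar match at every level, he gave arguments, not offered as a proof, that the tree S-matrices agree. A candidate action was proposed in \cite{Action} and applied to the tachyon. The exact renormalization group later gave interacting equations for all levels \cite{ERG}. These are quadratic, are written in terms of field strengths, and keep the gauge transformation of the free theory. Finding an action was left open there, and the review \cite{Review} lists equivalence with string field theory as unchecked.

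On the string field theory side, David \cite{David} found a field redefinition that gives the photon and tachyon their ordinary Abelian transformations, to the first non-linear order. Related redefinitions of the photon effective action are studied in \cite{CST}.

In this paper we prove that in $D=26$ there is an action for the LV fields with the following properties:
\begin{enumerate}
\item It is invariant under the undeformed LV gauge transformations.
\item Its vertices are entire, and its tree graphs converge when summed over all mass levels.
\item Its tree amplitudes are those of the OC formalism at every level and multiplicity.
\item It can be chosen cubic, so that the field equations are quadratic in field strengths.
\end{enumerate}
No assumption about the higher levels is needed. In fact the assumption of \cite{OC} fails at level 4 if the constraints are read off as in that paper, and we replace them by a set that works at all levels.

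The vertices are found by induction on the number of legs. At each step the graphs already constructed are subtracted from the string amplitude. The main difficulty is to write the remainder in terms of field strengths, with no singularities even where photons become soft. We show that the only possible obstruction for four or more legs is of Chern--Simons type and vanishes in 26 dimensions. For polynomial vertices, related classifications are known from local BRST cohomology \cite{BBH} and, for four photons, from \cite{Chowdhury}. The use of Hartogs extension and local cohomology on the variety of on-shell momenta follows N\"utzi and Reiterer \cite{NR}, who used it to characterize four-dimensional Yang--Mills and gravity amplitudes. A second difficulty, the infinite number of fields, is handled by a level dependent version of the stubs of string field theory \cite{Stubs}.

The result is an existence theorem at tree level. The vertices are not given in closed form, and we do not claim that they coincide with the particular interactions written in \cite{OC,ERG}.

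Section 2 collects the facts about the OC formalism that we use. Section 3 describes the LV fields and constraints. Section 4 gives the map between the two at all levels, and a free action. Section 5 constructs the interacting theory and shows which hypotheses are necessary. We conclude in Section 6.

\section{Old Covariant Formalism}

Everything in this section is standard \cite{GSW,GT}. We set $\alpha'=1/2$ and allow complex momenta and polarizations. Lorentz invariance means invariance under $O(D,\C)$.

\subsection{Vertex Operators and Constraints}

The oscillators obey $[\alpha^\mu_m,\alpha^\nu_n]=m\eta^{\mu\nu}\delta_{m+n,0}$, and $\alpha_{-n}$ corresponds to $i\partial^nX/(n-1)!$ in a vertex operator. Let $\F_N$ be the level $N$ subspace of their Fock space. At momentum $p$,
\begin{equation}
L_n=\ell_n+p\cdot\alpha_n\quad(n\neq0),\qquad L_0-1=\sigma_N(p)\equiv\tfrac12p^2+N-1,
\end{equation}
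where $\ell_n$ are the Virasoro generators at zero momentum. A state $\Phi\in\F_N$ is physical if $\sigma_N(p)=0$ and $L_n\Phi=0$ for $n>0$.

States of opposite momenta are paired by the BPZ form $(\,,\,)$. It is the usual symmetric bilinear form on $\F_N$ multiplied by $(-1)^{N+\#}$, where $\#$ counts oscillators. Let $H_N(p)$ be the space of physical states modulo null states. For the photon $H_1(p)=p^\perp/\C p$. The no-ghost theorem states that for $D=26$ and $p\neq0$ on shell, $\dim H_N(p)$ is the coefficient of $\zeta^N$ in $\varphi^{-24}$, where $\varphi=\prod_{n\ge1}(1-\zeta^n)$.

\subsection{Tree Amplitudes}

Let $\A_n$ be $g^{n-2}$ times the sum of the integrated disk correlators of $n$ physical vertex operators over all $(n-1)!$ cyclic orderings. Each integral is defined by analytic continuation in the $p_i\cdot p_j$. A \emph{channel} is a set $I$ of legs with $2\le|I|\le n-2$, identified with its complement $I^c$. We write $P_I=\sum_{i\in I}p_i$. Three properties are needed.

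\begin{enumerate}
\item[(A1)] \textbf{Poles.} $\A_n$ is Lorentz invariant, Bose symmetric and multilinear on the spaces $H_{N_i}(p_i)$. It is meromorphic in the on-shell momenta, with at most simple poles, located at $\sigma_N(P_I)=0$, $N\ge0$. The amplitude $\A_3$ is a polynomial.

\item[(A2)] \textbf{Factorization.} Let $D=26$. At a point where exactly one $\sigma_N(P_I)$ vanishes and $P_I\ne0$,
\begin{equation}\label{fact}
\sigma_N(P_I)\,\A_n=\sum_a\A_{|I|+1}(I,e_a)\,\A_{n-|I|+1}(e^a,I^c),
\end{equation}
where $e_a$ and $e^a$ are dual bases of $H_N(-P_I)$ and $H_N(P_I)$.

\item[(A3)] \textbf{Twist.} $\A_n=0$ if $\sum_iN_i$ is odd.
\end{enumerate}

Factorization is usually stated for one ordering. It passes to the sum because the orderings in which $I$ is consecutive correspond one to one to pairs of cyclic orderings of the two factors. Property (A3) holds because reversing an ordering multiplies its integral by $(-1)^{\sum N_i}$.

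\section{Loop Variable Formalism}

\subsection{Space-time Fields and Gauge Transformations}

The loop momentum has $D+1$ components,
\[
k^\mu(s)=\sum_{n\ge0}k_n^\mu s^{-n},\qquad q(s)=\sum_{n\ge0}q_ns^{-n},
\]
with $k_0=p$ and, at level $N$, $q_0^2=2(N-1)$. Give $k_n$ and $q_n$ weight $n$. The space-time fields of level $N$ are the values $\langle f\rangle$ of a linear functional on the polynomials $f$ of weight $N$ in the modes with $n\ge1$. The gauge transformation is the part linear in $\lambda_n$ of
\begin{equation}\label{gauge}
k(s)\to\lambda(s)k(s),\qquad q(s)\to\lambda(s)q(s),\qquad\lambda(s)=1+\sum_{n\ge1}\lambda_ns^{-n}.
\end{equation}
The gauge parameters are the $\langle\lambda_nf\rangle$. We put no trace condition on them.

Level 0 contains the tachyon $U_0$. At level 1 one drops $\langle q_1\rangle$ and is left with the photon $A^\mu=\langle k_1^\mu\rangle$, whose field strength is $F_{\mu\nu}$. For $N\ge2$ we use the variables $y_n$ of \cite{ERG} and define $u_n$ by
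\begin{equation}
q(s)=q_0e^{y(s)},\qquad k^\mu(s)=e^{y(s)}u^\mu(s),\qquad y(s)=\sum_{n\ge1}y_ns^{-n},\qquad u(s)=p+\sum_{n\ge1}u_ns^{-n}.
\end{equation}
This change of variables and its inverse are polynomial, also in $p$. Equation (\ref{gauge}) becomes
\[
\delta\langle f\rangle=\sum_n\langle\lambda_n\,\partial f/\partial y_n\rangle .
\]
The kernel of $f\mapsto\sum_n\lambda_n\partial f/\partial y_n$ consists of the polynomials in the $u_n$. Two configurations are therefore gauge equivalent exactly when they agree on these polynomials. We collect this complete set of field strengths into a vector
\begin{equation}\label{U}
U_N=\Big\langle\exp\sum_{n\ge1}u_n\cdot\alpha_{-n}\Big\rangle_{\!N}|0\rangle\in\F_N .
\end{equation}
Every vector of $\F_N$ arises in this way. The massive gauge symmetries are thus of Stueckelberg type.

For example,
\[
u_1=k_1-\frac{q_1}{q_0}\,p,\qquad u_2=k_2-\frac{q_1}{q_0}\,k_1+\frac{q_1^2-q_2q_0}{q_0^2}\,p .
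\]
With the level 2 identifications and notation of \cite{OC}, one finds $\langle u_2\rangle=0$ and
\[
\langle u_1^\mu u_1^\nu\rangle=S_{11}^{\mu\nu}-p^\mu S_2^\nu-p^\nu S_2^\mu+\tfrac12p^\mu p^\nu S_2 .
\]

\subsection{Constraints}

In \cite{OC} the constraints are obtained by setting to zero the coefficient of each derivative of the generalized Liouville mode $\Sigma$. This gives
\begin{equation}\label{old}
\langle(k_n\cdot k_m+q_nq_m)f\rangle=0,\qquad n,m\ge0 .
\end{equation}
Section 5.7 shows that these are too strong at level 4. For $N\neq1$ we use instead the mass shell condition together with
\begin{equation}\label{new}
\begin{gathered}
\langle p\cdot u_n\,f\rangle=0\quad(n\ge1),\qquad
\Big\langle\sum_{m\ge1}(m+1)\,u_{m+1}\cdot\frac{\partial f}{\partial u_m}\Big\rangle=0,\\
\Big\langle\tfrac12u_1\cdot u_1\,f+\sum_{m\ge1}(m+2)\,u_{m+2}\cdot\frac{\partial f}{\partial u_m}\Big\rangle=0,
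\end{gathered}
\end{equation}
for all polynomials $f(u)$ of the appropriate weight. These conditions are gauge invariant.

At level 2 they leave a transverse traceless symmetric tensor. At level 3 they set $\langle u_3\rangle$ and the symmetric part of $\langle u_2u_1\rangle$ to zero, leaving a transverse traceless tensor of rank three and a transverse antisymmetric tensor. These are the states found in \cite{OC}.

On the exponential in (\ref{U}), $\alpha_n$ acts as $nu_n$ and $\alpha_{-n}$ as $\partial/\partial u_n$. Hence (\ref{new}) reads $p\cdot\alpha_nU_N=\ell_1U_N=\ell_2U_N=0$. Since $\ell_1$ and $\ell_2$ generate all $\ell_n$ with $n>0$, the solution space is
\begin{equation}
\T_N(p)=\{U\in\F_N:\ p\cdot\alpha_nU=\ell_nU=0\ \text{ for all }n>0\}.
\end{equation}

\section{Mapping from OC Formalism to LV Formalism}

From now until Section 5.7 we take $D=26$.

\subsection{Mapping of States}

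That massive string states can be represented by transverse primaries is known \cite{MV}. We include the short proof in the form we need.

\begin{lemma}\label{free}
Let $N\neq1$ and $p^2\neq0$. The BPZ form is non-degenerate on $\T_N(p)$. The orthogonal projector $\Pi_N(p)$ onto $\T_N(p)$ is Lorentz covariant and even in $p$, and $(p^2)^r\Pi_N$ is a polynomial for some $r=r(N)$. On shell, $\Pi_N$ induces an isomorphism $H_N(p)\to\T_N(p)$, and $\Phi-\Pi_N\Phi$ is null for every physical $\Phi$.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. The space $\T_N(p)$ depends only on the line through $p$, and all non-null lines are related by $O(26,\C)$. So we may take $p$ real and timelike. Then $\T_N(p)$ is the space of primaries of weight $N$ in the Fock space of 25 spatial bosons. The usual form is positive there, and $(-1)^{\#}$ preserves $\T_N(p)$. This proves non-degeneracy.

As the kernel of a polynomial matrix of constant rank, $\T_N$ is an algebraic vector bundle over $\{p^2\ne0\}$. Hence $\Pi_N$ is regular on this set, which gives the statement about $(p^2)^r\Pi_N$.

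The spatial Fock space is a unitary Virasoro module with $c=25$. It is the direct sum of the vacuum module, with character $(1-\zeta)/\varphi$, and of Verma modules of positive weight, which are irreducible \cite{KR}. Therefore
\[
\sum_{N\ge1}\dim\T_N\,\zeta^N=\varphi^{-24}-1+\zeta .
\]
On shell every element of $\T_N(p)$ is physical, and non-degeneracy makes $\T_N(p)\to H_N(p)$ injective. The no-ghost theorem shows that the dimensions agree for $N\ge2$. Finally, null states are orthogonal to $\T_N(-p)=\T_N(p)$, so $\Pi_N$ annihilates them.
\end{proof}

The map from OC states to LV fields is thus $U_N=\Pi_N\Phi$, and the identity for the photon.

\subsection{Free Action}

We describe the photon by the Maxwell action, normalized so that its Feynman gauge propagator is $G_1=\eta/\sigma_1$. For the other levels we need only the following property of the Lorentz covariant propagator $G_N$ of $U_N$:
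\begin{equation}\label{G}
\sigma_N(p)G_N(p)\ \text{ is entire, and equals }\Pi_N(p)\text{ when }\sigma_N(p)=0 .
\end{equation}
At level 2 the Fierz--Pauli action for $\langle u_1u_1\rangle$ has this property.

Here is an action that has it at all levels. With $r$ as in Lemma \ref{free}, put $z=-p^2/(2N-2)$ and take the Weierstrass factor
\[
E(z)=(1-z)\exp(z+z^2/2+\dots+z^r/r)=1+O(z^{r+1}).
\]
Define
\begin{equation}\label{K}
S_2=S_{\rm Maxwell}+\tfrac12\sum_{N\ne1}\int_p\big(U_N(-p),K_NU_N(p)\big),\qquad K_N=c_N\big[1+(E-1)\Pi_N\big],
\end{equation}
with $c_N=(N-1)\exp(-1-\frac12-\dots-\frac1r)$. The zero of $E-1$ at $p^2=0$ cancels the pole of $\Pi_N$. So $K_N$ is entire, and
\[
G_N=K_N^{-1}=c_N^{-1}\big[1+(E^{-1}-1)\Pi_N\big]
\]
is regular at $p^2=0$. Its only pole is at $z=1$, and $\sigma_N=(N-1)(1-z)$ gives (\ref{G}). The equation $K_NU_N=0$ is equivalent to the mass shell condition and (\ref{new}).

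\section{Interacting Theory}

\subsection{Statement of the Result}

We look for an action, as a formal series in the fields,
\begin{equation}\label{S}
S=S_2-\sum_{n\ge3}\frac1{n!}\sum_{N_1,\dots,N_n}\int_{\sum p_i=0}V_n^{N_1\dots N_n}(p_1,\dots,p_n)\big[U_{N_1}(p_1),\dots,U_{N_n}(p_n)\big],
\end{equation}
where a leg of level 1 carries $F_{\mu\nu}$ in place of $U_N$. Every term is then invariant under (\ref{gauge}). The tree amplitude $T_n$ is the sum over trees of products of vertices $V_m$ and propagators $G_N$. For $N\ne1$ the external polarizations lie in $\T_N(p)$.

\begin{theorem}
Let $D=26$, and let $S_2$ be any free action satisfying (\ref{G}). There are Lorentz invariant, Bose symmetric, entire vertices $V_n$ such that:
\begin{enumerate}
\item In every tree graph the sum over internal levels converges absolutely and locally uniformly away from the poles $\sigma_N(P_I)=0$.
\item Under the map of Lemma \ref{free}, $T_n=\A_n$ for all $n\ge3$ and all external levels.
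\end{enumerate}
There is also an action for the same LV fields, with the same gauge invariance and amplitudes, that is cubic and in which each cubic coupling is polynomial in the momenta.
\end{theorem}

The proof occupies Sections 5.2--5.6.

\subsection{Kinematics}

Fix the levels of the legs. Let $W_h(Q)$ be the set of $h$ on-shell momenta with sum $Q$, and put $d_h=25h-26$. Call a configuration \emph{regular} if no momentum vanishes and the momenta are not all parallel. Write $W=W_n(0)$, and $W^\circ$ for its regular part.

\begin{lemma}\label{kin}
(a) At a regular point the $h+26$ equations defining $W_h(Q)$ have independent differentials. One has $\dim W_h(Q)\le d_h+1$ for $h=1,2$, and $\dim W_h(Q)\le d_h$ for $h\ge3$. For $h\ge3$ the parallel configurations have dimension at most $d_h-2$.

(b) Let $n\ge4$. There is an algebraic subset $B\subset W^\circ$ of codimension at least two outside which the following holds. For every channel $I$ and all $i\in I$, $j\notin I$, the vector $P_I$ is not in the span of $p_i,p_j$. For any two distinct channels, $dP_I^2$ and $dP_J^2$ are linearly independent.
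\end{lemma}

\begin{proof}
(a) A linear relation among the differentials has the form $a_ip_i=\xi$ for all $i$. At a regular point this forces $\xi=0$ and $a_i=0$, so the dimension there is $d_h$. The bounds for $h=1,2$ say that the dimensions are at most 0 and 25, which is clear. Parallel configurations depend on at most $25+h$ parameters, and $25+h\le d_h-2$ for $h\ge3$. Configurations with a vanishing momentum lie in sets $W_{h-1}(Q)$, of dimension at most $d_{h-1}+1<d_h$ by induction.

(b) Consider the configurations with $P_I\in{\rm span}(p_i,p_j)$. The choice of $p_i,p_j$ involves 50 parameters and that of $P_I$ two more. The remaining legs form two non-empty groups, of sizes $h+h'=n-2$, each with a prescribed sum. By (a) the total dimension is at most
\[
52+d_h+d_{h'}+2=d_n-22 .
\]
Let $B$ be the Zariski closure in $W^\circ$ of the union of these sets.

Outside $B$ choose $v$ orthogonal to $p_i$ and $p_j$ but not to $P_I$. The variation $\delta p_i=v$, $\delta p_j=-v$ is tangent to $W^\circ$ and changes $P_I^2$. Thus $dP_I^2\ne0$ for every channel. If $J$ is a different channel, some pair $i,j$ is separated by $I$ but not by $J$. The variation for that pair changes $P_I^2$ and fixes $P_J$. This proves independence.
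\end{proof}

\subsection{Vertices in Terms of Field Strengths}

\begin{lemma}\label{ext}
Let $R$ be a Lorentz invariant holomorphic function on $W^\circ$, multilinear on the spaces $H_{N_i}(p_i)$. Suppose that $n\ge4$, or that $n=3$ and no momentum vanishes anywhere on $W$. Then $R$ is the restriction of a Lorentz invariant entire function of $p_1,\dots,p_n$, multilinear in the $U_{N_i}$ and in the field strengths of the photons.
\end{lemma}

We use the following standard facts about a coherent analytic sheaf $\mathcal G$ on an open subset of $\C^m$ and a closed analytic set $Z$ \cite{Scheja,BS}.
\begin{itemize}
\item If the depth of $\mathcal G$ is at least $\dim Z+c$ at each point of $Z$, the local cohomology sheaves $\cH^b_Z(\mathcal G)$ vanish for $b<c$ (Scheja's theorem).
\item If $\cH^0_Z=\cH^1_Z=0$, sections extend uniquely across $Z$. If $Z$ is a point, the obstruction to extending a section lies in $\cH^1_Z$.
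\item On $\C^m$, a surjection of coherent sheaves is surjective on global sections (Cartan's Theorem B).
\end{itemize}

\begin{proof}
\textbf{1. One leg.} For $N_i\ne1$ let $M_i=\F_{N_i}^*\otimes\C[p_i]/(\sigma_{N_i})$. This is free over a smooth quadric, so it has depth 25 at each point of the mass shell.

For a photon of momentum $k$, put $\mathcal R=\C[k]$ and $\mathfrak m=(k^\mu)$. Regard $T\in\mathcal R^{26}$ as the linear form $T\cdot\epsilon$ in the polarization, and let $\mathcal ET=k^2T-k\,(k\cdot T)$. Define $L$ and $M_\gamma$ by the exact sequences
\begin{equation}\label{seq}
0\to\mathcal R\xrightarrow{\ k\ }\mathcal R^{26}\xrightarrow{\ \mathcal E\ }\mathcal R^{26}\to L\to0,\qquad
0\to M_\gamma\to L\xrightarrow{\ k\cdot\ }\mathfrak m\to0 ,
\end{equation}
and take $M_i=M_\gamma$. This is the module of gauge invariant linear forms modulo Maxwell's equations, and it is annihilated by $k^2$. Every polynomial solution of $k\cdot T=0$ has the form $T^\mu=T^{\mu\nu}k_\nu$ with $T^{\mu\nu}$ an antisymmetric polynomial. Hence $M_\gamma$ is generated by the $F_{\mu\nu}$.

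Near a point $k\neq0$ of the light cone choose $v$ with $v\cdot k\ne0$. The image of $\mathcal E$ is spanned by the $k^2T$ with $k\cdot T=0$ and by $\mathcal Ev$, which on the cone is a non-zero multiple of $k$. So there $M_\gamma$ is the vector bundle on the cone dual to $k^\perp/\C k$, and its depth is 25.

At $k=0$ we use algebraic local cohomology $H^b_0$. The first sequence in (\ref{seq}) gives $H^b_0(L)=0$ for $b<24$. The second then gives $H^b_0(M_\gamma)\cong H^{b-1}_0(\mathfrak m)$ in this range. From $\mathcal R/\mathfrak m=\C$ we obtain
\begin{equation}\label{lc}
H^2_0(M_\gamma)=\C,\qquad H^b_0(M_\gamma)=0\quad(b<24,\ b\ne2),
\end{equation}
with trivial Lorentz action on $\C$. In particular the depth at $k=0$ is 2.

\textbf{2. All legs.} Let $\M$ be the analytic sheaf on $\C^{26n}$ associated with $\bigotimes_iM_i$. Put
\[
P=\sum_ip_i,\qquad\N=\M\Big/\sum_\mu P^\mu\M .
\]
The sheaf $\N$ is supported on $W$. After composing with $\Pi_{N_i}$ on the legs with $N_i\ne1$, $R$ is a section of $\N$ over $W^\circ$. We shall extend it to all of $W$.

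Only photon momenta can vanish on $W$. Depth is additive under tensor products over $\C$. At a point of $W$ with $j$ vanishing and $h=n-j$ non-vanishing momenta,
\begin{equation}\label{depth}
{\rm depth}\,\M=2j+25h=d_h+26+2j .
\end{equation}

\textbf{3. Momentum conservation.} Let $\K$ be the Koszul complex of the $P^\mu$ on $\M$. It has $\Lambda^a\C^{26}\otimes\M$ in degree $-a$, for $0\le a\le26$. It is exact off $W$, and by Lemma \ref{kin}(a) it resolves $\N$ along $W^\circ$.

Suppose that on some open set $\K$ resolves $\N$ outside a closed analytic set $Z$. Consider the two spectral sequences for the local hypercohomology sheaves $\mathbb H^c_Z(\K)$. The cohomology sheaves of $\K$ in negative degree are supported on $Z$, so they have no higher local cohomology, and one spectral sequence degenerates:
\begin{equation}\label{ss1}
\mathbb H^c_Z(\K)=\cH^c(\K)\quad(c<0),\qquad\mathbb H^c_Z(\K)=\cH^c_Z(\N)\quad(c\ge0).
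\end{equation}
The other shows that $\mathbb H^c_Z(\K)$ has a finite filtration by subquotients of
\begin{equation}\label{ss2}
\Lambda^a\C^{26}\otimes\cH_Z^{c+a}(\M),\qquad0\le a\le26 .
\end{equation}
Now suppose that ${\rm depth}\,\M-\dim Z\ge28$ along $Z$. By Scheja's theorem the sheaves (\ref{ss2}) vanish for $c\le1$. By (\ref{ss1}), $\K$ then resolves $\N$ along $Z$ as well, and sections of $\N$ extend uniquely across $Z$.

\textbf{4. Parallel and soft momenta.} Let $Z_0$ be the set of parallel configurations in $W$ with no vanishing momentum. For $j\ge1$ let $Z_j$ be the set with exactly $j$ vanishing momenta. Each $Z_j$ is closed in the complement of the later ones, so Step 3 can be applied to them in turn. Equation (\ref{depth}) and Lemma \ref{kin}(a) give
\[
{\rm depth}\,\M-\dim Z_j\ \ge\
\begin{cases}
28,&j=0,\\
26+2j,&j\ge1,\ h\ge3,\\
25+2j,&j\ge1,\ h=2 .
\end{cases}
\]
In the last case $j=n-2\ge2$, because the hypothesis excludes vanishing momenta when $n=3$. The case $h=1$ violates momentum conservation. So all these differences are at least 28, and $R$ extends to every point with $h>0$. The extension is unique and hence Lorentz invariant.

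\textbf{5. All photons soft.} There remains the origin, when all $n\ge4$ legs are photons. By the K\"unneth formula, $H^b_0(\bigotimes M_i)$ is a sum of products $\bigotimes H_0^{b_i}(M_\gamma)$ with $\sum b_i=b$. By (\ref{lc}) each $b_i$ is 2 or at least 24. If some $b_i\ge24$, then $b\ge24+2(n-1)\ge30$. For $b\le27$, therefore, the only possible non-zero group is the trivial representation $\C$ at $b=2n$.

The analytic local cohomology is the same in this range. Indeed, by local duality \cite{BS}, both are dual to the corresponding Ext modules at the origin, and these are finite dimensional.

Equations (\ref{ss1}) and (\ref{ss2}) now show that $\cH^1_{\{0\}}(\N)$ is a subquotient of $\Lambda^{2n-1}\C^{26}$. This is the representation carried by the Chern--Simons form $A\wedge F^{n-1}$. It has no Lorentz invariant vector, since $2n-1$ is odd. The obstruction to extending $R$ is invariant, so it vanishes.

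\textbf{6. Leaving the mass shell.} By Step 1, $\N$ is a quotient of the free sheaf of functions multilinear in the $U_{N_i}$ and the $F_{\mu\nu}$. Cartan's theorem lifts the extended section to an entire function of this kind. Averaging over the compact real form of $O(26,\C)$ makes the lift Lorentz invariant and does not change its restriction to $W^\circ$.
\end{proof}

\subsection{Sums over Levels}

Fix a basis in each $\F_N$, and a Hermitian norm on momenta with $|p^2|\le|p|^2$. Let $|V|$ be the largest modulus of a component of a vertex, a photon leg being written with its vector index. Let $\|G\|$ be the sum of the moduli of the components of a propagator. Using (\ref{G}), define
\[
\gamma(N)=2^N\max\Big(1,\ \sup_{|p|\le N}\|\sigma_NG_N\|\Big).
\]
Call $V_n$ \emph{damped} if for every $\rho$ there is a constant $C_\rho$, independent of the levels, such that
\begin{equation}\label{damp}
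\sup_{|p_i|\le\rho}\big|V_n^{N_1\dots N_n}\big|\le C_\rho\prod_i\gamma(N_i)^{-1}.
\end{equation}

Consider a tree of damped vertices in which all momenta are bounded by $\rho$. For $N\ge\rho^2+4$ one has $N\ge\rho$ and ${\rm Re}\,\sigma_N\ge1$. An internal line of such a level contributes at most $\gamma(N)^{-2}\|G_N\|\le2^{-N}$ to the bound on the tree. Only finitely many levels remain. So the sum over levels converges absolutely and uniformly once it is multiplied by finitely many factors $\sigma_N(P_I)$. It is meromorphic, and its poles come from individual propagators.

\begin{lemma}\label{stub}
For any family of entire vertices $\tilde V_n^{N_1\dots N_n}$ there are numbers $\tau_n(N)\ge0$ such that
\begin{equation}
V_n^{N_1\dots N_n}=\tilde V_n^{N_1\dots N_n}\prod_ie^{-\tau_n(N_i)\,\sigma_{N_i}(p_i)}
\end{equation}
is damped.
\end{lemma}

\begin{proof}
Let $\mu(N)$ be the maximum of 1 and of $|\tilde V_n|$ over all levels $N_i\le N$ and all momenta $|p_i|\le N$. For integer $\rho$, $|p_i|\le\rho$ and arbitrary levels,
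\[
|\tilde V_n|\le\mu\big(\max(\rho,N_1,\dots,N_n)\big)\le\mu(\rho)\prod_i\mu(N_i).
\]
Take $\tau_n(N)=\log(\gamma(N)\mu(N))$. For $N\ge\rho^2+4$ the exponential factor is bounded by $1/(\gamma(N)\mu(N))$. The finitely many lower levels affect only $C_\rho$.
\end{proof}

These factors equal 1 on shell. They preserve Lorentz invariance, Bose symmetry and the dependence on field strengths.

\subsection{Equivalence of OC and LV Formalisms}

We construct damped vertices by induction, so that $T_n=\A_n$ on $W^\circ$. Part 1 of the Theorem then follows from Section 5.4.

\begin{enumerate}
\item \textbf{Three legs.} A momentum can vanish on $W$ only if that leg is a photon and the other two legs have the same level $N$. The total level $2N+1$ is then odd. So $\A_3=0$ by (A3), and we take $V_3=0$. In all other cases Lemma \ref{ext} applies to $\A_3$. We symmetrize the resulting family over permutations of the legs and apply Lemma \ref{stub}.

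\item \textbf{The remainder.} Let $n\ge4$, and suppose that $V_m$ has been constructed for $m<n$. Let $T_n'$ be the sum of the trees with at least one internal line. It is Lorentz invariant and Bose symmetric. It is defined on the spaces $H_{N_i}(p_i)$, because photons enter only through $F_{\mu\nu}$. Put $R_n=\A_n-T_n'$.

\item \textbf{Cancellation of poles.} Take a point of $W^\circ\setminus B$ at which exactly one $\sigma_N(P_I)$ vanishes. By Lemma \ref{kin}(b), $d\sigma_N(P_I)\neq0$ and $P_I\ne0$ there. The singular trees are those with a line of level $N$ in channel $I$, and they add up to
\[
J_I\cdot G_N(P_I)\cdot J_{I^c}.
\]
Here $J_I$ is the sum of all trees with the legs $I$ and one more amputated leg.

For $N\ne1$, (\ref{G}) gives $\sigma_NG_N=\Pi_N=\sum_ae_a\otimes e^a$ at this point. For $N=1$ both currents are exactly conserved, so contracting them with $\eta$ is the same as summing over dual bases of $P_I^\perp/\C P_I$.

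The two smaller configurations are regular by Lemma \ref{kin}(b), and they lie on no pole. By the induction hypothesis $J_I\cdot e_a=\A_{|I|+1}(I,e_a)$, and likewise for $I^c$. Hence $T_n'$ has the residue (\ref{fact}), and $R_n$ is holomorphic at this point.

\item \textbf{Holomorphy.} The polar hypersurfaces form a locally finite family. Those of one channel are disjoint. By Lemma \ref{kin}(b), those of different channels meet in codimension two outside $B$. Riemann's second extension theorem extends $R_n$ across these intersections and then across $B$. So $R_n$ is holomorphic on $W^\circ$.

\item \textbf{The new vertex.} Lemma \ref{ext} extends $R_n$ to an entire function of the momenta, multilinear in the field strengths. We symmetrize it and apply Lemma \ref{stub}. The result is a damped $V_n$ with $T_n=T_n'+V_n=\A_n$ on $W^\circ$.
\end{enumerate}

This proves parts 1 and 2 of the Theorem.

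\subsection{Cubic Form of the Action}

Higher vertices can be traded for auxiliary fields in a familiar way. The point here is that the LV formalism already contains enough such fields.

Take the free action (\ref{K}). Let $\mathcal P_N\subset\F_N$ be the common kernel of the $\ell_n$, $n>0$. The zero momentum Fock space is unitary in Euclidean signature, so $\F_N$ is the orthogonal sum of $\mathcal P_N$ and the space $\mathcal D_N$ of Virasoro descendants. Since $\T_N(p)\subset\mathcal P_N$, we may compose each leg of each vertex with the constant projector onto $\mathcal P_N$ before applying Lemma \ref{stub}. The fields in $\mathcal D_N$ then appear only in the term $\frac12c_N(U_N,U_N)$. They are gauge invariant, free and non-propagating. We may replace this term by any non-degenerate invariant constant form without changing the amplitudes.

Every irreducible tensor representation occurs infinitely often in $\bigoplus_N(\mathcal D_N\cap\ker\ell_1)$. To see this, note that it occurs in the Fock space, which contains tensors of every symmetry type. At the lowest level where it occurs it is annihilated by all $\ell_n$ with $n>0$, because these commute with the Lorentz group. The Virasoro module that it generates has infinitely many quasi-primary descendants, each of which gives a new copy.

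List as $\phi_1,\phi_2,\dots$ the tensors of derivatives of each order of $F_{\mu\nu}$ and of the $\mathcal P_N$ components of the $U_N$. Taylor expansion writes the interaction in (\ref{S}) as
\[
\sum_{n\ge3}\sum_{a_1,\dots,a_n}\int c^{a_1\dots a_n}\cdot(\phi_{a_1}\otimes\dots\otimes\phi_{a_n}),
\]
with constant invariant tensors $c$. There are countably many words $w=a_1\dots a_j$ with $j\ge2$. For each of them select, among the fields just found, two multiplets $\chi_w,\bar\chi_w$ of the type of $\phi_{a_1}\otimes\dots\otimes\phi_{a_j}$, and give them the quadratic term $\bar\chi_w\cdot\chi_w$. Put $\chi_a=\phi_a$ for one-letter words. Then
\begin{equation}\label{cubic}
S_{\rm cubic}=S_2-\sum_{w,a}\int\bar\chi_{wa}\cdot(\chi_w\otimes\phi_a)-\sum_{w,a,b}\int c^{wab}\cdot(\chi_w\otimes\phi_a\otimes\phi_b),
\end{equation}
where $w$ runs over non-empty words and $S_2$ includes the terms $\bar\chi\cdot\chi$.

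The $\bar\chi$ equations give $\chi_{wa}=\chi_w\otimes\phi_a$, and substituting this returns (\ref{S}). In a tree graph, each chain of $\chi\bar\chi$ lines assembles one Taylor term of one $V_n$. By Cauchy's estimate, the term of degrees $s_1,\dots,s_n$ in the momenta is bounded for $|p_i|\le\rho$ by $2^{-\sum s_i}\sup_{|p_i|\le2\rho}|V_n|$. The sum of the moduli of these terms therefore still obeys (\ref{damp}). So the trees of (\ref{cubic}) converge absolutely and have the same sum. This completes the proof of the Theorem.

All the fields used satisfy $\ell_1U_N=0$. This condition, which at level 2 follows from the identifications of \cite{OC}, may therefore be imposed from the start.

\subsection{Critical Dimension and Other Restrictions}

Three of our choices cannot be avoided in a theory with entire vertices and the exact symmetry (\ref{gauge}).

The first two are tested by the four-tachyon amplitude. Its residue at an even level $N$ is a non-zero multiple of the Veneziano residue
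\[
r_N(x)=\frac1{2^NN!}\prod_{j=1}^N\big[(N+3)x-N-1+2j\big],
\]
where $x$ is the cosine of the scattering angle. If the exchanged states include no scalar of the little group, the residue must average to zero over the sphere $S^{D-2}$.

\begin{enumerate}
\item \textbf{The dimension.} In every dimension the only LV state at level 2 is a transverse traceless tensor. The average of $r_2=(25x^2-1)/8$ is $(26-D)/(8(D-1))$. This familiar condition shows that the OC amplitudes cannot be reproduced unless $D=26$.

\item \textbf{The constraints.} The identity
\[
u(s)\cdot u(s')+q_0^2=q_0^2\,\frac{k(s)\cdot k(s')+q(s)q(s')}{q(s)q(s')}
\]
shows that (\ref{old}) implies $\langle u_n\cdot u_m\,f\rangle=0$ for all $n+m>0$. So $U_4$ would be transverse and traceless in every pair of indices, and would contain no scalar. But $r_4=(49x^2-1)(49x^2-9)/384$. On $S^{24}$ the averages of $x^2$ and $x^4$ are $1/25$ and $1/225$, so the average of $r_4$ is
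\[
\frac1{384}\Big(\frac{2401}{225}-\frac{490}{25}+9\Big)=\frac1{5400}\neq0 .
\]
A theory whose states obey (\ref{old}) thus fails to give the Veneziano amplitude even in $D=26$.

\item \textbf{Chan--Paton factors.} With non-commuting factors, the amplitude for two tachyons and a vector of momentum $k$ is proportional to ${\rm tr}(t^a[t^b,t^c])\,\epsilon\cdot(p_1-p_2)$. An undeformed gauge symmetry requires the cubic vertex to obey $k_\mu V^\mu=0$ identically. Differentiating at $k=0$ gives $V^\mu|_{k=0}=0$. Now let $k\to0$ along a null direction orthogonal to $p_1$, with $\epsilon\cdot k=0$ and $\epsilon\cdot p_1\ne0$. The momenta stay on shell and the amplitude has a non-zero limit, which is a contradiction. For a single brane this coupling is removed by (A3).
\end{enumerate}

\section{Conclusions}

In 26 dimensions the fields and the Abelian gauge symmetry of the LV formalism can carry the whole tree S-matrix of the open bosonic string. We have proved this for all levels and multiplicities by constructing an action, starting from the pole structure, factorization and twist symmetry of the OC amplitudes. The action can be taken cubic in gauge invariant field strengths, which is the structure suggested by the renormalization group equations of \cite{ERG}. The constraints have to be modified from level 4 on, and the critical dimension is necessary.

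Several questions are left open. The construction involves choices at each order, and it would be useful to have a preferred set of vertices in closed form. The explicit kinetic operator (\ref{K}) is entire rather than of second order, although the first part of the Theorem applies to any free action satisfying (\ref{G}). We have not determined whether the equations of \cite{ERG}, suitably corrected at level 4 and above, are related to ours by a field redefinition. Finally, the convergence proved here concerns tree graphs only, and the extension to loops would need new estimates.

\end{document}
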